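\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tf}{\mathcal{F}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bf Global solutions of the three-dimensional\\[2mm]
stochastic wave equation with polynomial drift\\[2mm]
and rough multiplicative noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract:} We consider the wave equation on $\R^3$ with a defocusing drift $-|u|^{p-1}u$, $1<p\le5$, and a
multiplicative noise $\sigma(u)\dot W$. The noise is white in time, and its spatial covariance may be a Riesz kernel
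$|x|^{-\beta}$, for which the energy input is infinite. Under an explicit growth condition on $\sigma$, we prove that there is
a unique global continuous random field solution. For the cubic drift, every $\beta\in\,]0,2[$ is allowed, and $\sigma$ may grow
like $|u|^{2-\beta}$. For the energy-critical quintic drift, we allow $\beta<1$ and any growth exponent below $3-3\beta$.
The proof splits the noise at a frequency that depends on the local amplitude of the solution. This yields an energy estimate,
which a smoothing property of the stochastic convolution turns into a uniform bound.

\section{Introduction}

A restoring force that grows faster than linearly should keep a randomly forced wave from exploding. The usual proof is an
energy estimate, which needs a noise that is a function of the space variable. The random field theory of the stochastic wave
equation was built for much rougher noises, which supply infinite energy in any interval of time. When such a noise is
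multiplied by an unbounded function of the solution, it is not clear that the sign of the drift is of any help.

We study this question for the equation
\begin{align}
&\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u=-|u|^{p-1}u+g(u)+\sigma(u)\dot W,\qquad t\ge0,\ x\in\R^3,\nonumber\\
&u(0,x)=u_0(x),\qquad \frac{\partial u}{\partial t}(0,x)=u_1(x).\label{eq}
\end{align}
Here $1<p\le5$, $u_0\in C^2(\R^3)$ and $u_1\in C^1(\R^3)$, with no condition at infinity. The functions $\sigma$ and $g$ are
locally Lipschitz, their derivatives grow at most polynomially, and for some $\theta\ge0$,
\begin{equation}\label{growth}
|\sigma(a)|\le C(1+|a|)^{\theta},\qquad |g(a)|\le C(1+|a|)^{(p+1)/2}.
\end{equation}
The noise is a centered Gaussian process indexed by test functions, with covariance
\[
E\big(W(\varphi)W(\psi)\big)=\int_0^\infty dt\int_{\R^3}\mu(d\xi)\,\tf\varphi(t)(\xi)\,\overline{\tf\psi(t)(\xi)}.
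\]
The spectral measure $\mu$ is non-negative, symmetric and locally finite, and for some $\beta\in\,]0,2[$,
\begin{equation}\label{mu}
\mu(d\xi)\le C|\xi|^{\beta-3}\,d\xi\qquad\text{on }\{|\xi|>1\}.
\end{equation}
The main example is the spatial covariance $|x|^{-\beta}$. For this covariance, $\beta<2$ is already necessary for the linear
equation to have a function-valued solution.

For globally Lipschitz coefficients, existence and uniqueness are classical (\cite{dalang}, \cite{pz}, \cite{dq}), and the
H\"older exponents of the solution are known (\cite{dss09}, \cite{hhn}). Global random field solutions with superlinear
coefficients were constructed by Mueller \cite{mueller} in dimensions one and two. Dimension three was treated by Millet and
Sanz-Sol\'e \cite{mss} and recently by Huang and Tao \cite{ht}. These results do not use the sign of the drift, and they are
limited to growth of order $|a|(\log|a|)^c$.

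Polynomial coefficients have been handled by energy methods when the spatial covariance is bounded, notably by Chow \cite{chow}
and Ondrej\'at (\cite{ond1}, \cite{ond2}); see \cite{mm} for the equation in the plane. It\^o's formula for the energy contains
the term $\frac12\mu(\R^3)\|\sigma(u)\|_{L^2}^2$. This permits $\theta\le(p+1)/2$ if $\mu$ is finite, and gives nothing for a
Riesz kernel. For rough noise and $\sigma(u)=u$, Chapouto, Li and Oh \cite{clo} have developed a local pathwise theory on the
torus, and they remark that the $I$-method may be adapted to give global results somewhat below the energy space. Global
solutions of infinite energy are known for random initial data (\cite{bt}, \cite{poc}, \cite{op}, \cite{sx}) and for additive
noise (\cite{bll}). There one subtracts the solution of the linear equation, whose size is known in advance. In (\ref{eq}), the
size of the stochastic convolution depends on the very solution that one is trying to bound.

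In this paper, we prove that (\ref{eq}) has a unique global continuous solution under either of the following hypotheses.
\begin{description}
\item[(H1)] $1<p\le3$ and $\displaystyle\theta\le\frac{p+1}2-\frac{\beta(p-1)}2$.
\item[(H2)] $3<p\le5$, $\beta<1$, $\displaystyle\theta<\frac{p+1}2-\frac{\beta(p^2-1)}8$, and
$|\sigma'(a)|\le C(1+|a|)^{(\theta-1)^+}$.
\end{description}
For the cubic drift, the condition reads $\theta\le2-\beta$, so that $\sigma$ may be unbounded for every admissible Riesz
kernel. For the energy-critical quintic drift, it reads $\theta<3-3\beta$. As $\beta\downarrow0$, both bounds tend to the
exponent $(p+1)/2$ of the finite energy theory. To our knowledge, no global random field solution was known in dimension three
for a polynomial drift and a multiplicative Riesz noise, even for $\sigma(u)=u$. We do not claim that our exponents are optimal
(see Remark \ref{r2}).

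The idea is easiest to describe for $p=3$. At each point $(t,x)$, we cut the noise at the frequency $N=1\vee u(t,x)^2$. The
frequencies below $N$ supply energy at rate $N^\beta\sigma(u)^2\le C(1+u^4)$, which the potential energy controls. Those above
$N$ contribute $N^{\beta-2}\sigma(u)^2\le C$ to the quadratic variation of the stochastic convolution. The part of the solution
with infinite energy therefore has Gaussian tails, however large $u$ may be.

In Section \ref{s2}, we estimate the dyadic components of the stochastic convolution. One of these bounds is a form of the
Sobolev estimate of Dalang and Sanz-Sol\'e \cite{dss05}. We then prove a smoothing theorem, which implies that a solution with
moments of all orders is continuous.

Section \ref{s3} contains the energy estimates. Once the noise has been split, we use two devices from the random data theory.
For $p=3$, it is a logarithmic Gronwall argument of Yudovich type, as in Burq and Tzvetkov \cite{bt}. For $p>3$, it is the
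integration by parts in time of Oh and Pocovnicu \cite{op}; the resulting exponent $(p-3)/(p-1)$ appears in Sun and Xia
\cite{sx}.

In Section \ref{s4}, we pass from the energy to all $L^q$-norms and prove the main result, Theorem \ref{t4}. For $p=5$, we
compare with the deterministic equation, following \cite{poc} and \cite{op}.

\section{The stochastic convolution and its frequency components}\label{s2}

Fix $T>0$ and set $\kappa=1-\beta/2$. Constants may depend on $T$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and
$d\omega$ for the uniform probability on the unit sphere. The fundamental solution $G$ of the wave equation acts by
\[
G(r)*\varphi=r\,S_r\varphi,\qquad S_r\varphi(x)=\int\varphi(x+r\omega)\,d\omega,
\]
and $\tf G(r)(\xi)=\sin(r|\xi|)/|\xi|$. We set $G(r)=0$ for $r\le0$.

Let $\mu_0$ be the restriction of $\mu$ to $\{|\xi|\le1\}$ and $\mu_j$, $j\ge1$, its restriction to
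$\{2^{j-1}<|\xi|\le2^j\}$. Expand the noise in orthonormal bases of the Hermitian functions in $L^2(\mu_j)$. This gives
$\dot W=\sum_{j,k}e_{jk}(x)\dot W_{jk}(t)$, where the $W_{jk}$ are independent Brownian motions and the $e_{jk}$ are smooth real
functions such that
\begin{equation}\label{basis}
\sum_k\langle\lambda,e_{jk}\rangle^2=\int|\tf\lambda|^2\,d\mu_j
\end{equation}
for every real distribution $\lambda$ with compact support. In particular,
\[
\sum_ke_{jk}(x)^2=c_j:=\mu_j(\R^3)\le C2^{j\beta}.
\]

The filtration satisfies the usual conditions, and all random fields are progressively measurable. For a random field $Z$, set
\[
J[Z](t)=\int_0^tG(t-s)*Z(s)\,ds,\qquad
I_j[Z](t)=\sum_k\int_0^tG(t-s)*\big(Z(s)e_{jk}\big)\,dW_{jk}(s).
\]
Then $I[Z]=\sum_jI_j[Z]$ is the usual stochastic convolution (see \cite{dq}). We use jointly measurable versions, and identities
between fields not known to be continuous hold almost everywhere. By the {\em bracket} of such an integral at $(t,x)$, we mean
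the total quadratic variation of the local martingale obtained by freezing $(t,x)$ in the integrand. If $\rho$ is a stopping
time, replacing $Z$ by $\one_{[0,\rho[}Z$ does not change these integrals on $\{t\le\rho\}$. We use this without further mention.

Set
\[
[X]_q=\Big(E\int_0^T\|X(t)\|_q^q\,dt\Big)^{1/q}.
\]
Let $\cL$ be the set of fields $X$ that vanish outside some deterministic ball and satisfy $[X]_q<\infty$ for all
$q\in[2,\infty[$. For $h=(h_0,h')\in\R_+\times\R^3$, let $D_hX(t,x)=X(t,x)-X(t-h_0,x-h')$, where $X=0$ at negative times. We say
that $X\in\cL$ has {\em order} $\gamma\ge0$ if, for all sufficiently large $q$,
\begin{equation}\label{order}
[D_hX]_q^q\le C_q|h|^\gamma,\qquad |h|\le1.
\end{equation}
It has {\em spatial order} $\gamma$ if this holds when $h_0=0$. Every element of $\cL$ has order $0$. In this section we prove
that convolution with $G$ raises the order.

\begin{theorem}\label{t1}
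If $Z\in\cL$ has spatial order $\gamma$, then $I[Z]$ and $J[Z]$ belong to $\cL$ and have order $\gamma+1$.
\end{theorem}

We first need bounds on the components $I_j$. The bracket of $\sum_jI_j[Z_j]$ at $(t,x)$ is
$\sum_j\int_0^tV_j(t-s,x;Z_j(s))\,ds$, where
\[
V_j(r,x;\varphi)=\sum_k\big(G(r)*(\varphi e_{jk})\big)(x)^2 .
\]

\begin{prop}\label{p1}
Let $r,t\in\,]0,T]$.
\begin{description}
\item[{\rm(a)}] $V_j(r,x;\varphi)\le C4^{-j\kappa}S_r(\varphi^2)(x)$. The same bound holds if $e_{jk}$ is replaced by
$2^{-j|n|}\partial^ne_{jk}$, for any multi-index $n$.
\item[{\rm(b)}] For $m=2$, and also for $m=4/3$ if $\beta<1$,
\[
\sum_jV_j(r,x;\varphi)\le Cr^{2-\beta}\big(S_r(|\varphi|^m)(x)\big)^{2/m}.
\]
\item[{\rm(c)}] For $q\in[2,\infty[$,
\[
E\Big\|\sum_jI_j[Z_j](t)\Big\|_q^q\le C_q\int_0^tE\Big\|\Big(\sum_j4^{-j\kappa}Z_j(s)^2\Big)^{1/2}\Big\|_q^q\,ds.
\]
\item[{\rm(d)}] For $\alpha\in[0,1]$,
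\[
E\|I_j[Z](t)\|_{H^\alpha}^2\le C4^{j(\alpha-\kappa)}\int_0^tE\|Z(s)\|_2^2\,ds.
\]
\end{description}
\end{prop}

\noindent{\em Proof.} Let $k_j(\ell)=2^{j\beta}\exp(-4^{j-1}\ell^2)$. For $j\ge1$, (\ref{mu}) gives
$\mu_j(d\xi)\le C2^{j(\beta-3)}\exp(-4^{-j}|\xi|^2)\,d\xi$. We insert this in (\ref{basis}) and compute the Fourier transform of
the Gaussian, to obtain
\begin{equation}\label{V}
V_j(r,x;\varphi)\le Cr^2\iint k_j(r|\omega-\omega'|)\,|\varphi(x+r\omega)|\,|\varphi(x+r\omega')|\,d\omega\,d\omega'.
\end{equation}
This also holds for $j=0$, since $\mu_0$ is finite and $k_0\ge e^{-T^2}$ on $[0,2T]$.

For $\ell\le2$, the cap $\{\omega':|\omega-\omega'|\le\ell\}$ has measure $\ell^2/4$. Hence
\[
\int k_j(r|\omega-\omega'|)\,d\omega'\le2^{j\beta}4^{-j}r^{-2},
\]
and (a) follows from Schur's test. Replacing $e_{jk}$ by $2^{-j|n|}\partial^ne_{jk}$ multiplies $\mu_j$ in (\ref{basis}) by a
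function bounded by $1$.

Next, $\sum_jk_j(\ell)\le C\ell^{-\beta}$. The kernel $|\omega-\omega'|^{-\beta}$ is in $L^1(d\omega')$, so it defines a bounded
operator on $L^2(d\omega)$. If $\beta<1$, it is in $L^2(d\omega')$. The operator then maps $L^1$ to $L^2$ and $L^2$ to
$L^\infty$, hence $L^{4/3}$ to $L^4$. This proves (b).

Part (c) follows from (a) and the inequalities of Burkholder and Jensen. It contains (d) for $\alpha=0$. For $\alpha=1$, we use
the It\^o isometry, the bound $\|G(r)*\varphi\|_{H^1}\le C\|\varphi\|_2$ and the identity
$\sum_k\|Ze_{jk}\|_2^2=c_j\|Z\|_2^2$. The remaining values of $\alpha$ follow by interpolation. \qed

Summing (d) over $j$ for $\alpha<\kappa$ gives, for our noise, the Sobolev bound of \cite[Theorem 1]{dss05}. By (c), $I$ maps
$\cL$ into $\cL$. So does $J$, since $G(r)$ has mass $r$ and compact support.

We also record a consequence of H\"older's inequality. Let $(X_h)$ and $(P_h)$ be families of fields that vanish outside a fixed
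ball and are bounded in each norm $[\cdot]_q$. If $0<\gamma'<\gamma$ and $q\ge q_0\ge2$, then
\begin{equation}\label{holder}
[X_h]_{q_0}^{q_0}\le C|h|^\gamma\quad\Longrightarrow\quad[(1+|P_h|)X_h]_q^q\le C'|h|^{\gamma'}.
\end{equation}
To see this, single out the factor $|X_h|^{q_0\gamma'/\gamma}$ and give it the exponent $\gamma/\gamma'$. From now on,
$\phi_\ell=\ell^{-3}\phi(\cdot/\ell)$, where $\phi$ is a smooth probability density supported in the unit ball.
\medskip

\noindent{\em Proof of Theorem \ref{t1}.} Fix $q_0\ge2$ for which $Z$ satisfies (\ref{order}) with $h_0=0$. Choose
$\delta\in\,]0,1/3]$ such that $\delta(2+2\gamma+q_0)\le1/2$. Let $\eta=|h|\in\,]0,1]$ and $\ell=\eta^{1-2\delta}$. Write
$Z=Z_1+Z_2+Z_3$, where
\[
Z_1=\phi_\ell*Z,\qquad Z_2=(Z-Z_1)\one_{\{|Z-Z_1|\le\eta^\delta\}}.
\]
The three fields vanish outside a fixed ball and are bounded in each $[\cdot]_q$, uniformly in $h$. Let $n$ be the largest
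integer with $2^n\le\eta^{-\delta}$, and set $I^n=\sum_{j\le n}I_j$. Note that $\sum_{j\le n}c_j\le C\eta^{-2\delta}$.

{\it Step 1.} By Proposition \ref{p1}(c), for every $q\ge2$,
\[
\big[I[Z]-I^n[Z]\big]_q\le C\eta^{\delta\kappa},\qquad \big[I^n[Z_2]\big]_q\le C\eta^\delta .
\]

{\it Step 2.} Consider the $\ell^2$-valued field $\Phi=(Z_1e_{jk})_{j\le n,\,k}$. We have
\[
\big[\,|\Phi|+|\nabla\Phi|\,\big]_q\le C\eta^{-\delta}(2^n+\ell^{-1})\le C\eta^{\delta-1}.
\]
Since $G(r)*\Phi(x)=r^+\int\Phi(x+r^+\omega)\,d\omega$, the increment of this function by $h$ in the variables $(r,x)$ has norm at
most $C\eta\,\|\,|\Phi|+|\nabla\Phi|\,\|_q$ in $L^q(\R^3;\ell^2)$. Burkholder's inequality gives
\[
\big[D_hI^n[Z_1]\big]_q\le C\eta^\delta .
\]

{\it Step 3.} By hypothesis, $[Z-Z_1]_{q_0}^{q_0}\le C\ell^\gamma$. Therefore $[Z_3]_2^2\le C\eta^{-\delta q_0}\ell^\gamma$. The
function $(r,x)\mapsto e^{ix\cdot\xi}\tf G(r)(\xi)$ is Lipschitz on $\{r\le T\}$, uniformly in $\xi$. The It\^o isometry and
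Plancherel's identity yield
\[
\big[D_hI^n[Z_3]\big]_2^2\le C\eta^2\Big(\sum_{j\le n}c_j\Big)[Z_3]_2^2\le C\eta^{\gamma+3/2}.
\]
By Proposition \ref{p1}(c) and (\ref{holder}), $[D_hI^n[Z_3]]_q^q\le C\eta^{\gamma+1}$ for every $q\ge2$.

The three steps show that $[D_hI[Z]]_q^q\le C\eta^{\gamma+1}$ as soon as $q\delta\kappa\ge\gamma+1$. The same steps apply to $J$,
with $\Phi=Z_1$, no frequency cut-off, and Minkowski's inequality in place of the martingale inequalities. \qed

Call a function $b$ on $\R^3\times\R$ {\em admissible} if $b(\cdot,0)$ has compact support and, for some $C$ and $N$,
\[
|b(x,a)-b(x',a')|\le C(1+|a|+|a'|)^N\big(|x-x'|+|a-a'|\big).
\]

\begin{corol}\label{c1}
Let $b_1,b_2$ be admissible, let $w\in C^1([0,T]\times\R^3)$ have compact support, and let $\rho$ be a stopping time. If
$U\in\cL$ satisfies
\[
U=w+J\big[\one_{[0,\rho[}\,b_1(\cdot,U)\big]+I\big[\one_{[0,\rho[}\,b_2(\cdot,U)\big],
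\]
then a.s., $U$ coincides almost everywhere with a continuous function on $[0,T]\times\R^3$.
\end{corol}

\noindent{\em Proof.} Suppose that $X=U-w$ has order $\gamma$. By admissibility and (\ref{holder}), both integrands belong to
$\cL$ and have spatial order $(\gamma-\frac12)^+$. By Theorem \ref{t1}, $X$ has order $\gamma+\frac12$. Starting from $\gamma=0$,
we find that $X$ has order $6$. Let $O$ be the product of $]0,T[$ and a ball. For large $q$,
\[
E\int_O\int_O\frac{|X(\zeta)-X(\zeta')|^q}{|\zeta-\zeta'|^{9}}\,d\zeta\,d\zeta'<\infty .
\]
Thus $X\in W^{5/q,q}(O)$ a.s., and this space is imbedded in $C(\bar O)$ because $O\subset\R^4$. \qed

\section{Energy estimates up to the explosion time}\label{s3}

We first construct a local solution and describe a general way of splitting it. We then choose the splitting, separately for
$p\le3$ and for $p>3$.

\subsection{The local solution}

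Let $\chi\in C_0^\infty(\R^3)$ take values in $[0,1]$ and equal $1$ on $\{|x|\le T\}$. Let $w$ be the free wave with data
$(\chi u_0,\chi u_1)$; it is of class $C^1$ and has finite energy. Set
\[
f(a)=|a|^{p-1}a,\qquad b(x,a)=-f(a)+\chi(x)g(a).
\]
We consider on $[0,T]\times\R^3$ the localized equation
\begin{equation}\label{loc}
u=w+J[b(\cdot,u)]+I[\chi\sigma(u)].
\end{equation}
A {\em solution} is a continuous adapted field for which this identity holds a.s.\ at each $(t,x)$. A solution of (\ref{eq}) is
defined in the same way on $\R_+\times\R^3$, with $\chi\equiv1$. The stochastic integral exists by continuity and Proposition
\ref{p1}(a).

Let $B$ be a ball containing all points within distance $T+1$ of the support of $\chi$. Let $\pi_n$ be the projection of $\R$
onto $[-n,n]$.

\begin{prop}\label{p2}
\begin{description}
\item[{\rm(a)}] Equation (\ref{loc}), with $u$ replaced by $\pi_nu$ in the coefficients, has a solution $u^n$ that vanishes
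outside $B$.
\item[{\rm(b)}] Suppose that two continuous adapted fields satisfy equations of this form on a cone
$\{|x|+t\le R,\ t\le T\}$. Assume that on this cone the free waves agree, and that the coefficients agree and are Lipschitz in $a$
for $|a|\le n$. Then the fields coincide on the cone until the first time $\rho$ at which one of them has modulus at least $n$
there.
\end{description}
\end{prop}

\noindent{\em Proof.} By Proposition \ref{p1}(c) with $q=2$, the Picard iterates converge for $[\cdot]_2$. Since $f(0)=0$, at time
$t$ they vanish at distance more than $t$ from the support of $\chi$. The truncated coefficients are bounded, so the limit is in
$\cL$. By Corollary \ref{c1}, it has a continuous version. If $Z$ is bounded and continuous, each $I_j[Z]$ is mean-square
continuous in $(t,x)$ by (\ref{basis}) and dominated convergence. So is $I[Z]$, by Proposition \ref{p1}(a). The equation therefore
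holds at every $(t,x)$.

For (b), let $D(t)$ be the supremum, over the section of the cone at time $t$, of the second moment of the difference on
$\{t<\rho\}$. It is bounded, and $D(t)\le C\int_0^tD(s)\,ds$ by Proposition \ref{p1}(a). Hence $D=0$. \qed

For $n>\|\chi u_0\|_\infty$, let $\tau_n=T\wedge\inf\{t:\|u^n(t)\|_\infty\ge n\}$. By Proposition \ref{p2}(b), $u^n=u^{n+1}$ on
$[0,\tau_n]$. Thus $\tau_n$ increases to a stopping time $\tau$, and we obtain a field $u$ that solves (\ref{loc}) on $[0,\tau[$.

Set $Z=\one_{[0,\tau[}\,\chi\sigma(u)$. A {\em splitting} is a choice of decompositions $Z=Z_j^\flat+Z_j^\sharp$, $j\ge0$, into
fields that vanish from time $\tau$ on. Given a splitting, define on $[0,\tau[$
\begin{equation}\label{split}
z=\sum_jI_j[Z_j^\sharp],\qquad Y=\sum_jI_j[Z_j^\flat],\qquad v=u-z=w+J[b(\cdot,u)]+Y.
\end{equation}
For the splittings used below, all these fields vanish outside $B$. Set
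\[
Q(t)=\sum_jc_j\|Z_j^\flat(t)\|_2^2,\qquad
\En(t)=3+\tfrac12\|\partial_tv(t)\|_2^2+\tfrac12\|\nabla v(t)\|_2^2+\tfrac1{p+1}\|v(t)\|_{p+1}^{p+1}.
\]

The quantity $Q$ is the squared Hilbert--Schmidt norm in $L^2(\R^3)$ of the integrand of $Y$. As long as $\int_0^tQ\,ds<\infty$,
the stochastic Fubini theorem identifies $(Y,\partial_tY)$ with a stochastic convolution for the wave group on $H^1\times L^2$.
In particular, it has continuous paths in that space. The wave group preserves the quadratic part of $\En$, so It\^o's formula in
Hilbert space (\cite{dpz}) gives
\begin{equation}\label{ito}
d\En=\Big(\big\langle\partial_tv,\,f(v)-f(u)+\chi g(u)\big\rangle+\tfrac12Q\Big)dt+dM,
\end{equation}
where $M$ is a continuous local martingale. The chain rule for the potential energy needs $f(v)$ to be locally bounded in time
with values in $L^2$. For $p\le3$ this follows from $H^1\subset L^6$. For $p>3$, $v$ will be bounded on each $[0,\tau_n]$.

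Let $\rho_A=\tau\wedge\inf\{t<\tau:\En(t)\ge A\}$. Our goal is a splitting with the following property.
\begin{description}
\item[(E)] Almost surely, $\int_0^\tau Q\,dt<\infty$ and $\sup_{t<\tau}\En(t)<\infty$. Moreover,
$\one_{[0,\rho_A[}\,z\in\cL$ for every $A>0$.
\end{description}

We shall use the trace inequality
\begin{equation}\label{trace}
S_r(\varphi^4)\le Cr^{-2}\|\nabla\varphi\|_2^4\quad\text{a.e.},\qquad\varphi\in H^1(\R^3).
\end{equation}
Indeed, integration along rays gives $r^2S_r(\varphi^4)\le C\int|\varphi|^3|\nabla\varphi|\le C\|\varphi\|_6^3\|\nabla\varphi\|_2$.

\subsection{Drifts of degree at most three}

\begin{theorem}\label{t2}
Assume {\bf(H1)}. Then the splitting defined by $Z_j^\sharp=Z\,\one_{\{|u|^{p-1}\le2^j\}}$ has property {\bf(E)}.
\end{theorem}

\noindent{\em Proof.} By {\bf(H1)}, $2\theta+\beta(p-1)\le p+1$ and $2\theta-2\kappa(p-1)\le3-p$. Summing geometric series, we get
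\begin{equation}\label{two}
Q\le C\|u\|_{p+1}^{p+1},\qquad\sum_j4^{-j\kappa}(Z_j^\sharp)^2\le C\one_B\,(1+|u|)^{3-p}.
\end{equation}
In particular, (\ref{ito}) holds on each $[0,\tau_n]$. By (\ref{growth}) and the bound
$|f(u)-f(v)|\le C(|v|^{p-1}|z|+|z|^p)$, its drift is at most
\begin{equation}\label{drift}
C\Big(\En+\int|v|^{2p-2}z^2\,dx+\int|z|^{2p}\,dx\Big).
\end{equation}

{\it Step 1: the case $p=3$.} Here $z$ is defined on all of $[0,T]$. By (\ref{two}) and Proposition \ref{p1}(a), its bracket at
every point is bounded by a deterministic constant. By the exponential martingale inequality, there is $c>0$ such that
\[
\Lambda(t)=\int_B\exp\big(cz(t,x)^2\big)\,dx\qquad\text{satisfies}\qquad E\int_0^T\Lambda(t)\,dt<\infty .
\]
Thus $z\in\cL$. For any $L>0$,
\[
\int v^4z^2\,dx\le L\|v\|_4^4+\|v\|_6^4\Big(\int_{\{z^2>L\}}z^6\,dx\Big)^{1/3}\le CL\En+C\En^2e^{-cL/6}\Lambda^{1/3}.
\]
With $L=(12/c)\log\En$, we see that (\ref{drift}) is at most $C(\En\log\En+\Lambda)$. The function $\log\log$ is positive,
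increasing and concave on $[3,\infty[$, so
\[
d\log\log\En\le C(1+\Lambda)\,dt+dM'
\]
for a local martingale $M'$. Optional stopping and Fatou's lemma give
\[
P\Big(\sup_{t\le\tau_n}\En(t)\ge A\Big)\le\frac C{\log\log A},
\]
uniformly in $n$. Hence $\sup_{t<\tau}\En<\infty$ a.s. Since $Q\le C(\En+\Lambda)$, property {\bf(E)} holds.

{\it Step 2: the energy for $p<3$.} Let $q_*=2(p+1)/(3-p)$, so that $q_*\ge2p\ge p+1$. By Young's inequality, both (\ref{drift})
and $\|u\|_{p+1}^{p+1}$ are at most $C(\En+\|z\|_{q_*}^{q_*})$. Set $\rho=\tau_n\wedge\rho_A$ and
\[
\varphi(t)=E\,\En(t\wedge\rho)+E\big(\one_{\{t<\rho\}}\|z(t)\|_{q_*}^{q_*}\big),
\]
which is a bounded function. We estimate the first term by (\ref{ito}). For the second, we use Proposition \ref{p1}(c) and
(\ref{two}), noting that $(3-p)q_*/2=p+1$. This gives $\varphi(t)\le C+C\int_0^t\varphi(s)\,ds$, with $C$ independent of $n$ and
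$A$. Consequently,
\[
P\Big(\sup_{t\le\tau_n}\En(t)\ge A\Big)\le\frac CA,\qquad E\int_0^\tau\|z\|_{q_*}^{q_*}\,dt<\infty .
\]
The almost sure assertions of {\bf(E)} follow.

{\it Step 3: the moments of $z$ for $p<3$.} Fix $A$ and keep $\rho$ as in Step 2. By (\ref{two}), (\ref{trace}) and Proposition
\ref{p1}(a), the bracket at $(t,x)$ of $\sum_jI_j[\one_{[0,\rho[}Z_j^\sharp]$ is at most
\[
C_A\int_0^t\one_{\{s<\rho\}}\Big((t-s)^{-(3-p)/2}+S_{t-s}\big(z(s)^2\big)(x)\Big)ds .
\]
Since $(3-p)/2<1$, Burkholder's inequality and Gronwall's lemma bound $E(\one_{\{t<\rho\}}\|z(t)\|_q^q)$ uniformly in $t$ and $n$,
for each $q\ge2$. It remains to let $n\to\infty$. \qed

\subsection{Drifts of degree up to five}

When $p>3$, the energy estimate needs derivatives of $z$. We obtain them by smoothing the integrand as well as truncating it.
Under {\bf(H2)}, set
\[
\vartheta=p+1-2\theta>0,\qquad\lambda_j=2^{j\beta/\vartheta},\qquad
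\tilde Z_j=\one_{[0,\tau[}\,\chi\,\sigma(\pi_{\lambda_j}u).
\]

\begin{theorem}\label{t3}
Assume {\bf(H2)}. Then the splitting defined by $Z_j^\sharp=\phi_{2^{-j}}*\tilde Z_j$ has property {\bf(E)}.
\end{theorem}

\noindent{\em Proof.} Let $\nu=(p-3)/(p-1)$. The condition on $\theta$ says that $\beta<4\vartheta/(p^2-1)$, that is,
\[
\varepsilon:=\kappa-\nu-\frac{\beta\theta}\vartheta=\frac2{p-1}-\frac{\beta(p+1)}{2\vartheta}>0 .
\]
Thus $\lambda_j^\theta2^{-j\kappa}=2^{-j(\nu+\varepsilon)}$. We also fix $\alpha$ such that
\begin{equation}\label{alpha}
\frac\beta2+\frac{\beta(\theta-1)^+}\vartheta<\alpha<\kappa .
\end{equation}
If $\theta\le1$, this is possible because $\beta<1$. If $\theta>1$, it is possible because
$\beta+\beta(\theta-1)/\vartheta=\beta(p-\theta)/\vartheta<4/(p+1)<1$.

{\it Step 1: bounds on $z$.} Let $z_j=I_j[Z_j^\sharp]$, which is defined on $[0,T]$. For each spatial multi-index $n$, we have
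$|\partial^nZ_j^\sharp|\le C2^{j|n|}\lambda_j^\theta$. Hence $(z_j,\partial_tz_j)$ has continuous paths in every Sobolev space. We
claim that for $i\in\{0,1\}$ and $q\ge2$,
\begin{equation}\label{zj}
\big(E|\partial_t^i\partial^nz_j(t,x)|^q\big)^{1/q}\le C2^{j(i+|n|-\nu-\varepsilon)} .
\end{equation}
For $i=0$, this follows from Leibniz's rule, Proposition \ref{p1}(a) and Burkholder's inequality. For $i=1$, we use
\[
\partial_r\big(G(r)*\varphi\big)(x)=S_r\varphi(x)+r\int\omega\cdot\nabla\varphi(x+r\omega)\,d\omega
\]
with $\varphi=\partial^n(Z_j^\sharp e_{jk})$. The $\ell^2$-norm in $k$ of the first term is at most
$C2^{j|n|}\lambda_j^\theta c_j^{1/2}$, and $c_j^{1/2}\le C2^{j(1-\kappa)}$. Proposition \ref{p1}(a) applies to the second term,
because for fixed $x$ the components of $\omega$ are bounded functions of $x+r\omega$. This proves (\ref{zj}). In particular,
$z\in\cL$.

On $\R^3$ and on $[0,T]\times\R^3$, Sobolev's inequality at scale $2^{-j}$ gives, for $q>4$,
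\[
\|X\|_{L^\infty}\le C2^{4j/q}\big(\|X\|_{L^q}+2^{-j}\|\nabla X\|_{L^q}\big),
\]
where the gradient is taken in all the variables. Choose $q$ with $4/q<\varepsilon$. We apply this to $z_j$ in space-time and to
$\partial_tz_j(t)$ in space. By (\ref{zj}), a.s.\ the series $\sum_j\sup_t\|z_j(t)\|_\infty$ converges and
\[
\Theta(t)=\sum_j2^{j\nu}\big(\|z_j(t)\|_\infty+2^{-j}\|\partial_tz_j(t)\|_\infty\big)
\]
is integrable on $[0,T]$. Therefore
\[
K(t)=\sum_j\|z_j(t)\|_\infty+\int_0^t\Theta(s)\,ds
\]
is a finite, continuous and adapted process on $[0,T]$, with $K(0)=0$.

{\it Step 2: the energy input.} We show that
\begin{equation}\label{Q}
Q\le C\big(1+\|u\|_{p+1}^{p+1}+\|u\|_{H^\alpha}^2\big).
\end{equation}
First, $|Z-\tilde Z_j|\le C|u|^\theta\one_{\{|u|>\lambda_j\}}$ and $c_j\le C\lambda_j^\vartheta$. Hence
$\sum_jc_j|Z-\tilde Z_j|^2\le C|u|^{p+1}$. Second, by the bound on $\sigma'$,
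\[
\|\tilde Z_j-Z_j^\sharp\|_2\le\sup_{|h'|\le2^{-j}}\|\tilde Z_j-\tilde Z_j(\cdot-h')\|_2
\le C2^{-j}\lambda_j^\theta+C2^{-j\alpha}\lambda_j^{(\theta-1)^+}\|u\|_{H^\alpha}.
\]
After multiplication by $2^{j\beta/2}$, both terms decay geometrically in $j$, by (\ref{alpha}) and $\varepsilon>0$. This proves
(\ref{Q}). Since $\alpha<\kappa$, Proposition \ref{p1}(d) gives $E\int_0^T\|u^n\|_{H^\alpha}^2\,dt<\infty$. Moreover, $v=u-z$ is
bounded on $[0,\tau_n]$ by Step 1. Thus (\ref{ito}) holds on each $[0,\tau_n]$.

{\it Step 3: a corrected energy.} The main term in (\ref{ito}) is $-\langle\partial_tv,f'(v)z\rangle$. Set
\[
L_j=2^{2j/(p-1)},\qquad f_j=f-f\circ\pi_{L_j},\qquad R(t)=\sum_j\langle f_j(v(t)),z_j(t)\rangle .
\]
On $[0,\tau_n]$, the sum has finitely many non-zero terms. We have
$\partial_tf_j(v)=f'(v)\one_{\{|v|>L_j\}}\partial_tv$, so
\[
R'-\langle\partial_tv,f'(v)z\rangle
=\sum_j\langle f_j(v),\partial_tz_j\rangle-\sum_j\big\langle\partial_tv,\,f'(v)\one_{\{|v|\le L_j\}}z_j\big\rangle .
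\]
Now $|f_j(v)|\le L_j^{-1}|v|^{p+1}$ and $f'(v)\one_{\{|v|\le L_j\}}\le pL_j^{(p-3)/2}|v|^{(p+1)/2}$. Since
$L_j^{-1}=2^{j(\nu-1)}$ and $L_j^{(p-3)/2}=2^{j\nu}$, we obtain
\begin{equation}\label{R}
\big|R'-\langle\partial_tv,f'(v)z\rangle\big|\le C\Theta\En .
\end{equation}

{\it Step 4: conclusion.} Fix $k\ge1$ and let $\rho=\tau_n\wedge\rho_A\wedge\inf\{t:K(t)\ge k\}$. In this step, constants may
depend on $k$, but not on $n$ or $A$. Before time $\rho$, we have $|z|\le k$. Since $2(p-2)\le p+1$, Taylor's formula and
(\ref{growth}) give
\[
\|f(u)-f(v)-f'(v)z\|_2+\|\chi g(u)\|_2\le C\En^{1/2}.
\]
Also, $|R|\le C\En^{p/(p+1)}$. For a suitable constant $C_1$, the process $H=\En+R+C_1$ therefore satisfies
$\En/2\le H\le C\En$. By (\ref{ito}), (\ref{Q}) and (\ref{R}),
\[
dH\le C\big((1+\Theta)H+\|z\|_{H^\alpha}^2\big)dt+dM\qquad\text{on }[0,\rho].
\]
We multiply $H$ by $\exp(-C\int_0^t\Theta\,ds)$, which lies between $e^{-Ck}$ and $1$, and take expectations. This gives
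\[
E\,\En(t\wedge\rho)\le C+C\int_0^t\Big(E\,\En(s\wedge\rho)+E\big(\one_{\{s<\rho\}}\|z(s)\|_{H^\alpha}^2\big)\Big)ds .
\]
Before time $\rho$, $\|Z_j^\sharp\|_2^2\le C\int_B(1+|u|)^{2\theta}dx\le C\En$ for all $j$. Summing Proposition \ref{p1}(d) over
$j$, we get
\[
E\big(\one_{\{s<\rho\}}\|z(s)\|_{H^\alpha}^2\big)\le C\int_0^sE\,\En(r\wedge\rho)\,dr .
\]
By Gronwall's lemma,
\[
E\,\En(\rho)+E\int_0^\rho\|z\|_{H^\alpha}^2\,dt\le C .
\]
Let $A$ and $n$ tend to infinity. Almost surely on $\{\sup_tK(t)<k\}$, $\En$ is bounded on $[0,\tau[$ and
$\int_0^\tau\|z\|_{H^\alpha}^2dt<\infty$. By (\ref{Q}), $\int_0^\tau Q\,dt<\infty$ there as well. As $k\to\infty$, these events
increase to an event of probability one. \qed

\section{Application to global existence and uniqueness}\label{s4}

We now state the main result of the paper.

\begin{theorem}\label{t4}
Let $\mu$ satisfy (\ref{mu}) with $\beta\in\,]0,2[$. Let $\sigma$ and $g$ be locally Lipschitz functions that satisfy
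(\ref{growth}) and whose derivatives grow at most polynomially. Assume {\bf(H1)} or {\bf(H2)}. Then for all $u_0\in C^2(\R^3)$ and
$u_1\in C^1(\R^3)$, Equation (\ref{eq}) has a continuous adapted solution on $\R_+\times\R^3$. Any two such solutions are
indistinguishable.
\end{theorem}

The proof uses a deterministic proposition, for which we need two known facts. Write $\Box=\partial_t^2-\Delta$ and
$L^qL^r=L^q_tL^r_x$. The first fact is the Strichartz estimate (see \cite{kt}): on any time interval with left endpoint $t_0$,
\begin{equation}\label{str}
\|y\|_{L^5L^{10}}\le C_0\big(\|\nabla_{t,x}y(t_0)\|_2+\|\Box y\|_{L^1L^2}\big).
\end{equation}
The second is the space-time bound for the quintic equation (\cite{bg}; see also \cite{tao}). There is a finite non-decreasing
function $\Psi$ such that, for data of norm at most $N$ in $\dot H^1\times L^2$, the equation $\Box\bar y+\bar y^5=0$ has a global
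solution with
\begin{equation}\label{bg}
\|\bar y\|_{L^5(\R;L^{10})}\le\Psi(N).
\end{equation}

\begin{prop}\label{p3}
Let $1<p\le5$ and $\tau\in\,]0,T]$. Let $u$ be a continuous function on $[0,\tau[\,\times\R^3$ that vanishes outside $B$. Set
$F=b(\cdot,u)$, $y=J[F]$ and $\psi=u-y$. Assume that $N=\sup_{t<\tau}\|\nabla_{t,x}y(t)\|_2<\infty$ and that
$\psi\in L^q([0,\tau[\,\times\R^3)$ for all $q\in[2,\infty[$. Then $u$ also belongs to all these spaces.
\end{prop}

\noindent{\em Proof.} {\it Step 1.} We show that $F\in L^1L^2$ on $[0,\tau[$. Since $|F|\le C(\one_B+|u|^5)$, it suffices to find
$t_0<\tau$ such that $y\in L^5L^{10}$ on $[t_0,\tau[$.

Suppose that $p<5$. For any $\varepsilon>0$, $|F|\le\varepsilon|y|^5+C_\varepsilon(\one_B+|\psi|^5)$. Let $\varphi(t)$ be the norm
of $y$ in $L^5L^{10}$ on $[t_0,t]$. For $t_0$ close to $\tau$, (\ref{str}) gives
\[
\varphi(t)\le C_0(N+1)+C_0\varepsilon\varphi(t)^5 .
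\]
If $\varepsilon$ was chosen small enough in terms of $N$, continuity implies $\varphi\le2C_0(N+1)$.

Suppose that $p=5$. By Sobolev's inequality, $u\in L^3L^6$, so $\chi g(u)\in L^1L^2$. Let $\bar y$ solve the quintic equation with
the data of $y$ at time $t_0$, and set $d=y-\bar y$. Then
\[
|\Box d|\le C\big(\bar y^4|d|+|d|^5\big)+F_0,\qquad F_0=C\big(\bar y^4|\psi|+|\psi|^5\big)+|\chi g(u)| .
\]
By (\ref{bg}), the norm $\varepsilon$ of $F_0$ in $L^1L^2$ on $[t_0,\tau[$ tends to $0$ as $t_0\uparrow\tau$. Let $\varphi(t)$ now
be the norm of $\Box d$ in $L^1L^2$ on $[t_0,t]$. By (\ref{str}), for $t_0\le s\le t<\tau$,
\[
\varphi(t)\le\varphi(s)+C_2\|\bar y\|_{L^5([s,t];L^{10})}^4\,\varphi(t)+C_2\varphi(t)^5+\varepsilon .
\]
Divide $[t_0,\tau[$ into $n_0$ intervals on each of which $C_2\|\bar y\|_{L^5L^{10}}^4\le1/4$. By (\ref{bg}), $n_0$ can be taken to
depend only on $N$. As long as $C_2\varphi^4\le1/4$, we have $\varphi(t)\le2(\varphi(s)+\varepsilon)$ within each interval, and
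hence $\varphi\le2^{n_0+1}\varepsilon$. If $t_0$ is close enough to $\tau$, continuity shows that this bound holds on all of
$[t_0,\tau[$. Thus $d$ and $y$ belong to $L^5L^{10}$ there.

{\it Step 2.} Let $\varepsilon>0$, and choose $t_1<\tau$ such that $F_1=\one_{[t_1,\tau[}F$ has norm at most $\varepsilon$ in
$L^1L^2$. Set $y_1=J[F_1]$. We claim that
\begin{equation}\label{cone}
J[y_1^4]\le C\varepsilon^4\qquad\text{on }[0,\tau[\,\times\R^3 .
\end{equation}
This is the light-cone estimate of J\"orgens \cite{jorgens} and Rauch \cite{rauch}. Fix $(t,x)$, a time $s<t$ and a test function
$\varphi$. For $|\zeta|\le t$, set
\[
\varphi_s(\zeta)=\big(G(t-s-|\zeta|)*\varphi\big)(x+\zeta).
\]
This function vanishes for $|\zeta|\ge t-s$. The energy flux of the free wave $G(\cdot-s)*\varphi$ through the backward cone with
vertex $(t,x)$ is $\frac12\|\nabla\varphi_s\|_2^2$. Hence $\|\nabla\varphi_s\|_2\le\|\varphi\|_2$. By the inequalities of Sobolev
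and Hardy,
\[
\int\frac{\varphi_s(\zeta)^4}{|\zeta|}\,d\zeta\le\|\varphi_s\|_6^3\,\big\||\zeta|^{-1}\varphi_s\big\|_2\le C\|\varphi\|_2^4 .
\]
By uniform approximation, the bound extends to continuous $\varphi$ with compact support. We apply it to $\varphi=F_1(s)$. Since
\[
J[y_1^4](t,x)=\int_{|\zeta|\le t}\frac{y_1(t-|\zeta|,x+\zeta)^4}{4\pi|\zeta|}\,d\zeta,
\]
Minkowski's inequality in $s$ gives (\ref{cone}).

{\it Step 3.} The function $y-y_1$ is bounded and has bounded support. So $\psi_1=u-y_1$ belongs to every $L^q$. Because $G$ is a
positive measure,
\[
|y_1|\le CJ\big[\one_B+|\psi_1|^5\big]+CJ\big[y_1^4\,|y_1|\big].
\]
Fix $k\ge1$. The first term on the right is in $L^{5k}L^{10k}$ on $[0,\tau[$. For $t<\tau$, let $\varphi(t)<\infty$ be the norm of
$y_1$ in $L^{5k}L^{10k}$ on $[0,t]$. By Jensen's inequality and (\ref{cone}),
\[
J\big[y_1^4|y_1|\big]^k\le(C\varepsilon^4)^{k-1}J\big[y_1^4|y_1|^k\big].
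\]
By (\ref{str}), on $[0,t]$,
\[
\big\|J[y_1^4|y_1|^k]\big\|_{L^5L^{10}}\le C_0\|y_1\|_{L^5L^{10}}^4\,\varphi(t)^k\le C\varepsilon^4\varphi(t)^k .
\]
Hence $\varphi(t)\le C_{k,\varepsilon}+C\varepsilon^4\varphi(t)$, with $C$ independent of $\varepsilon$ and $t$. For small
$\varepsilon$, $\varphi$ is therefore bounded on $[0,\tau[$. Since $k$ is arbitrary, the proposition follows. \qed

\noindent{\em Proof of Theorem \ref{t4}.} Fix $T$, let $u$ be the local solution of (\ref{loc}), and take the splitting of Theorem
\ref{t2} or Theorem \ref{t3}.

{\it Step 1.} We show that $I[\one_{[0,\rho_A[}Z]\in\cL$ for every $A$. Both hypotheses imply $\beta+\theta<3$. Let $m=2$ if
$\theta\le2$. Otherwise we are under {\bf(H2)}, so $\beta<1$, and we let $m=4/3$. In both cases $m\theta\le4$. By (\ref{trace}),
\[
\big(S_r(|v(s)|^{m\theta})\big)^{2/m}\le C_A\,r^{-\theta},\qquad s<\rho_A .
\]
We have $|Z|\le C(1+|v|^\theta+|z|^\theta)$. By Proposition \ref{p1}(b), the bracket of $I[\one_{[0,\rho_A[}Z]$ at $(t,x)$ is at most
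\[
C_A\int_0^t\one_{\{s<\rho_A\}}\Big((t-s)^{2-\beta-\theta}+S_{t-s}\big(|z(s)|^{2\theta}\big)(x)\Big)ds .
\]
The power of $t-s$ is integrable, and the field vanishes outside $B$. The claim follows from Burkholder's inequality and property
{\bf(E)}.

{\it Step 2.} By {\bf(E)}, a.s.\ $\rho_A=\tau$ for some integer $A$. By Step 1,
\[
u-J[b(\cdot,u)]=w+I[Z]
\]
belongs a.s.\ to $L^q([0,\tau[\,\times\R^3)$ for all $q\in[2,\infty[$. Since $\int_0^\tau Q\,dt<\infty$, the process
$(Y,\partial_tY)$ is a.s.\ bounded in $H^1\times L^2$. By (\ref{split}) and {\bf(E)}, $J[b(\cdot,u)]=v-w-Y$ has bounded energy on
$[0,\tau[$. Proposition \ref{p3} now gives
\[
\int_0^\tau\|u(t)\|_q^q\,dt<\infty\qquad\text{for all }q\in[2,\infty[,\text{ a.s.}
\]

{\it Step 3.} Let $\varepsilon>0$. For each integer $q\ge2$, choose $A_q$ such that the last integral is at least $A_q$ with
probability at most $\varepsilon2^{-q}$. Define the stopping time
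\[
\rho=\tau\wedge\inf_{q\ge2}\ \inf\Big\{t<\tau:\int_0^t\|u(s)\|_q^q\,ds\ge A_q\Big\}.
\]
Then $P(\rho<\tau)\le\varepsilon$ and $\one_{[0,\rho[}\,u\in\cL$. The field
\[
U=w+J\big[\one_{[0,\rho[}\,b(\cdot,u)\big]+I\big[\one_{[0,\rho[}\,\chi\sigma(u)\big]
\]
belongs to $\cL$ and equals $u$ on $[0,\rho[$. We may therefore replace $u$ by $U$ in the integrands, and Corollary \ref{c1}
applies. Thus $u$ is a.s.\ bounded on $[0,\rho[\,\times\R^3$. Since $\varepsilon$ is arbitrary,
$\sup_{t<\tau}\|u(t)\|_\infty<\infty$ a.s. This supremum is at least $n$ on $\{\tau_n<T\}$. Hence a.s.\ $\tau_n=T$ for all large
$n$, and $u$ solves (\ref{loc}) on $[0,T]$.

{\it Step 4.} The cone $\{|x|+t\le T\}$ contains the backward light cone of each of its points, and $\chi=1$ there. So the solution
of (\ref{loc}) solves (\ref{eq}) on this cone. By Proposition \ref{p2}(b) with $n\to\infty$, two continuous solutions on such a
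cone are indistinguishable. The solutions obtained for $T=1,2,\dots$ therefore fit together into a solution on $\R_+\times\R^3$,
and this solution is unique. \qed

\begin{ex}
Let the spatial covariance be $|x|^{-\beta}$, and let $g=0$.
\begin{description}
\item[{\rm(a)}] For the drift $-u^3$ and any $\beta\in\,]0,2[$, Theorem \ref{t4} applies to $\sigma(u)=(1+u^2)^{1-\beta/2}$.
\item[{\rm(b)}] It applies to every globally Lipschitz $\sigma$, in particular to $\sigma(u)=u$, if $1<p\le3$ and $\beta\le1$, or
if $3<p\le5$ and $\beta<4/(p+1)$.
\item[{\rm(c)}] For the drift $-u^5$ and a bounded Lipschitz $\sigma$, it applies to every $\beta<1$. This is the condition
$\kappa>1/2$, which matches the regularity required of random initial data in \cite{op}.
\end{description}
\end{ex}

\begin{remark}\label{r1}
On a compact set, the solution coincides with that of the equation truncated at level $n$, on an event whose probability tends to
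one as $n\to\infty$. Almost sure local properties known for Lipschitz coefficients, such as the H\"older continuity proved in
\cite{dss09} and \cite{hhn}, therefore carry over under the same assumptions on the noise and the data.
\end{remark}

\begin{remark}\label{r2}
We have not proved that explosion occurs when {\bf(H1)} and {\bf(H2)} both fail. In particular, the cubic equation with
$\sigma(u)=u$ and $1<\beta<2$ is not covered by Theorem \ref{t4}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{bg} H. Bahouri, P. G\'erard: {\it High frequency approximation of solutions to critical nonlinear wave equations}.
Amer. J. Math. 121, 131--175, 1999.
\bibitem{bll} E. Brun, G. Li, R. Liu: {\it Global well-posedness of the energy-critical stochastic nonlinear wave equations}.
arXiv:2309.14946.
\bibitem{bt} N. Burq, N. Tzvetkov: {\it Probabilistic well-posedness for the cubic wave equation}. J. Eur. Math. Soc. 16, 1--30,
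2014.
\bibitem{clo} A. Chapouto, J. Li, T. Oh: {\it Fourier restriction norm method adapted to controlled paths: stochastic wave
equations}. arXiv:2607.07618.
\bibitem{chow} P.-L. Chow: {\it Stochastic wave equations with polynomial nonlinearity}. Ann. Appl. Probab. 12, 361--381, 2002.
\bibitem{dalang} R.C. Dalang: {\it Extending the martingale measure stochastic integral with applications to spatially homogeneous
spde's}. Electron. J. Probab. 4, 1999.
\bibitem{dq} R.C. Dalang, L. Quer-Sardanyons: {\it Stochastic integrals for spde's: a comparison}. Expo. Math. 29, 67--109, 2011.
\bibitem{dss05} R.C. Dalang, M. Sanz-Sol\'e: {\it Regularity of the sample paths of a class of second order spde's}. J. Funct.
Anal. 227, 304--337, 2005.
\bibitem{dss09} R.C. Dalang, M. Sanz-Sol\'e: {\it H\"older--Sobolev regularity of the solution to the stochastic wave equation in
dimension three}. Mem. Amer. Math. Soc. 199, no. 931, 2009.
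\bibitem{dpz} G. Da Prato, J. Zabczyk: {\it Stochastic Equations in Infinite Dimensions}. Second edition. Cambridge University
Press, 2014.
\bibitem{hhn} Y. Hu, J. Huang, D. Nualart: {\it On H\"older continuity of the solution of stochastic wave equations in dimension
three}. Stoch. PDE Anal. Comp. 2, 353--407, 2014.
\bibitem{ht} J. Huang, W. Tao: {\it Three-dimensional stochastic wave equation with non-Lipschitz coefficients}. arXiv:2608.06646.
\bibitem{jorgens} K. J\"orgens: {\it Das Anfangswertproblem im Gro\ss en f\"ur eine Klasse nichtlinearer Wellengleichungen}.
Math. Z. 77, 295--308, 1961.
\bibitem{kt} M. Keel, T. Tao: {\it Endpoint Strichartz estimates}. Amer. J. Math. 120, 955--980, 1998.
\bibitem{mm} A. Millet, P.-L. Morien: {\it On a nonlinear stochastic wave equation in the plane: existence and uniqueness of the
solution}. Ann. Appl. Probab. 11, 922--951, 2001.
\bibitem{mss} A. Millet, M. Sanz-Sol\'e: {\it Global solutions to stochastic wave equations with superlinear coefficients}.
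Stochastic Process. Appl. 139, 175--211, 2021.
\bibitem{mueller} C. Mueller: {\it Long time existence for the wave equation with a noise term}. Ann. Probab. 25, 133--151, 1997.
\bibitem{op} T. Oh, O. Pocovnicu: {\it Probabilistic global well-posedness of the energy-critical defocusing quintic nonlinear wave
equation on $\R^3$}. J. Math. Pures Appl. 105, 342--366, 2016.
\bibitem{ond1} M. Ondrej\'at: {\it Stochastic nonlinear wave equations in local Sobolev spaces}. Electron. J. Probab. 15,
1041--1091, 2010.
\bibitem{ond2} M. Ondrej\'at: {\it Stochastic wave equation with critical nonlinearities: temporal regularity and uniqueness}.
J. Differential Equations 248, 1579--1602, 2010.
\bibitem{pz} S. Peszat, J. Zabczyk: {\it Nonlinear stochastic wave and heat equations}. Probab. Theory Related Fields 116,
421--443, 2000.
\bibitem{poc} O. Pocovnicu: {\it Almost sure global well-posedness for the energy-critical defocusing nonlinear wave equation on
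$\R^d$, $d=4$ and $5$}. J. Eur. Math. Soc. 19, 2521--2575, 2017.
\bibitem{rauch} J. Rauch: {\it I. The $u^5$ Klein--Gordon equation. II. Anomalous singularities for semilinear wave equations}.
In: Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol. I. Pitman, 1981.
\bibitem{sx} C. Sun, B. Xia: {\it Probabilistic well-posedness for supercritical wave equations with periodic boundary condition on
dimension three}. Illinois J. Math. 60, 481--503, 2016.
\bibitem{tao} T. Tao: {\it Spacetime bounds for the energy-critical nonlinear wave equation in three spatial dimensions}. Dyn.
Partial Differ. Equ. 3, 93--110, 2006.
\end{thebibliography}

\end{document}
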